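\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Gibbs}{\operatorname{Gibbs}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}

\title[Skeletons and physical measures]{A short proof of the skeleton theorem for maps with mostly expanding center}
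\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Yang proved that a $C^{1+\alpha}$ partially hyperbolic diffeomorphism with mostly expanding center has a skeleton, and that any skeleton gives the number, the supports and the basins of the physical measures. We give a short proof of this theorem. The statements on measures come from one lower bound for the iterates of volume, together with Birkhoff's theorem. The saddles come from Brouwer's fixed point theorem. No entropy, Pesin unstable manifolds, inducing scheme or shadowing lemma is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}

Since the work of Sinai, Ruelle and Bowen, the observable behavior of a dissipative system has been described by its \emph{physical measures}. For a diffeomorphism $f$ of a closed Riemannian manifold $M$, these are the invariant probabilities $\mu$ whose \emph{basin}
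$$
\cB(\mu)=\Big\{x\in M:\ \frac1n\sum_{j=0}^{n-1}\delta_{f^j(x)}\to\mu \text{ in the weak* topology}\Big\}
$$
has positive volume. For an Axiom~A system they correspond to the attractors, so they can be located with finitely many periodic orbits. Yang \cite{Y19} obtained a similar picture for diffeomorphisms with mostly expanding center. Our purpose is to prove his theorem by elementary means.

\subsection{Diffeomorphisms with mostly expanding center}

Throughout, $f$ is $C^{1+}$, meaning that $Df$ is H\"older continuous. It is also \emph{partially hyperbolic}: there is a continuous invariant dominated splitting $TM=E^s\oplus E^c\oplus E^u$, with $E^s$ uniformly contracted and $E^u$ uniformly expanded. We write $E^{cu}=E^c\oplus E^u$ and $i_s=\dim E^s$, and $\cF^s$ is the foliation tangent to $E^s$. A \emph{Gibbs $u$-state} is an invariant probability with absolutely continuous conditional measures on strong unstable leaves.

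The study of non-uniformly expanding center bundles goes back to Alves, Bonatti and Viana \cite{ABV}. Like \cite{Y19}, we adopt the definition of Andersson and V\'asquez \cite{AV}.

\begin{definition}
The map $f$ has \emph{mostly expanding center} if, for each Gibbs $u$-state $\mu$, all Lyapunov exponents along $E^c$ are positive $\mu$-almost everywhere.
\end{definition}

\subsection{Index $i_s$ skeleton}

Dolgopyat, Viana and Yang \cite{DVY} introduced skeletons for mostly contracting centers; see also the use of homoclinic classes in \cite{HHTU}. The following version is that of \cite{Y19}.

\begin{definition}
A \emph{pre-skeleton} is a finite set $\{p_1,\dots,p_k\}$ of hyperbolic periodic points of stable index $i_s$ for which $\bigcup_i\cF^s(\Orb(p_i))$ is dense in $M$. An \emph{index $i_s$ skeleton} is a pre-skeleton that is minimal under inclusion.
\end{definition}

Let $H(p,f)$ be the homoclinic class of $p$, that is, the closure of the set of transverse intersections of $W^s(\Orb(p))$ and $W^u(\Orb(p))$. Given a skeleton, put
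$$
\cO_i=\bigcup_{x\in W^u(\Orb(p_i))}\cF^s(x).
$$
Here is the main theorem of \cite{Y19}. Item (4) includes the finer description of the basins that accompanies it there.

\begin{main}\label{main}
Let $f$ be a $C^{1+}$ partially hyperbolic diffeomorphism with mostly expanding center. Then $f$ has an index $i_s$ skeleton. If $\cS=\{p_1,\dots,p_k\}$ is any such skeleton, then $f$ has exactly $k$ physical measures. They are ergodic, and can be labelled $\mu_1,\dots,\mu_k$ so that:
\begin{itemize}
\item[(1)] $\supp\mu_i=\Cl(W^u(\Orb(p_i)))=H(p_i,f)$;
\item[(2)] $\Cl(\cB(\mu_i))=\Cl(\cF^s(\Orb(p_i)))$;
\item[(3)] $\Int(\Cl(\cB(\mu_i)))\cap\Int(\Cl(\cB(\mu_j)))=\emptyset$ for $i\ne j$;
\item[(4)] the sets $\cO_i$ are open and pairwise disjoint, their union has full volume, and $\cB(\mu_i)$ is a full volume subset of $\cO_i$.
\end{itemize}
\end{main}

The other results of \cite{Y19}, on perturbations and decay of correlations, are not treated here.

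\subsection{Earlier proofs and the present one}

The proof in \cite{Y19} obtains the measures from partial entropy, entropy expansiveness along fake foliations and the Ledrappier--Young theorem. It obtains the saddles from Liao's shadowing lemma. Mi and Cao \cite{MC} extended the correspondence between saddles and supports to mixed centers, using Gibbs $cu$-states, Pesin blocks and the same shadowing lemma.

The existence and finiteness of physical measures, taken alone, was proved in \cite{AV}. That proof relies on the Gibbs--Markov--Young structures of Alves, Dias, Luzzatto and Pinheiro \cite{ADLP}. Under related hypotheses there are also the geometric construction of \cite{ABV} and the variational ones of Burguet and Yang \cite{BY} and Cao and Mi \cite{CM}.

These arguments all produce a measure with absolutely continuous conditional measures on non-uniform unstable manifolds, and then deduce that it is physical. Theorem~\ref{main} does not mention this property, and we neither prove nor use it. We show instead that a limit $\mu$ of averaged iterates of volume satisfies
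\begin{equation}\label{e.intro}
\mu(\cF^s_r(Y))\ge b\vol(Y)
\end{equation}
for all compact subsets $Y$ of some ball. Here $b>0$, and $\cF^s_r(Y)$ is the union of the stable disks of radius $r$ centered in $Y$. Since $\cF^s_r(Y)$ is compact, such a bound passes to weak* limits, and no disintegration is needed. It is used three times.
\begin{itemize}
\item Before the limit is taken, it shows that an invariant union of stable leaves with positive volume fills a ball, up to a null set.
\item Applied to the points whose time averages diverge, it shows that they have zero volume, since otherwise $\mu$ would violate Birkhoff's theorem.
\item It shows that $\supp\mu$ meets every local stable leaf through a ball, and this identifies the support.
\end{itemize}
As for the saddles, we only need their stable leaves to meet prescribed balls. We need no control on the size of their unstable manifolds and no homoclinic relations between them.

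Several ingredients are borrowed. Hyperbolic times are due to Alves \cite{Al} and rest on Pliss' lemma. Lemma~\ref{l.back} is a version of \cite[Lemma~2.7, Proposition~2.8]{ABV}. The selection of disjoint disks, and the comparison of a compact set with its small neighborhoods, also follow \cite{ABV}. The compactness step in Lemma~\ref{l.psi} is that of \cite[Lemma~4.1]{AV}, and the averaging that follows it is a standard subadditive device, used for a similar purpose in \cite{CM}. Zero--one laws for invariant unions of stable leaves appear in \cite{ADLP}. The sets $\cO_i$ and the statement of Proposition~\ref{p.top} come from \cite{Y19}. Everything needed from these works is proved below. Our contribution is the use of \eqref{e.intro} in place of the construction of conditional measures, and the resulting reduction of the rest of the proof.

\subsection{Structure of the paper}

Section~\ref{s.pre} states the classical facts that we assume. Section~\ref{s.skel} derives the topological properties of a skeleton from its definition. Section~\ref{s.me} proves \eqref{e.intro}, and Section~\ref{s.proof} proves Theorem~\ref{main}.

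\subsection{On the regularity assumption}

The H\"older continuity of $Df$ enters through Proposition~\ref{p.gibbs}, the absolute continuity of $\cF^s$, and the distortion bound in Lemma~\ref{l.back}. All the disks we use are merely $C^1$, and their curvature plays no role.

\section{Preliminary}\label{s.pre}

\subsection{Gibbs $u$-states}

For a Borel set $K$ of positive volume, define the probabilities
$$
m_{K,n}=\frac1n\sum_{j=1}^n f^j_*\Big(\frac{\vol|_K}{\vol(K)}\Big).
$$
We need only the following basic property of Gibbs $u$-states. It holds for every $C^{1+}$ partially hyperbolic diffeomorphism; see Pesin and Sinai \cite{PS82} and \cite[Section~11.2]{BDV}.

\begin{proposition}\label{p.gibbs}
The set $\Gibbs^u(f)$ of Gibbs $u$-states is weak* compact, and it contains every accumulation point of $(m_{K,n})_{n\ge1}$.
\end{proposition}

\subsection{Center-unstable disks}

We use an adapted metric \cite{Gou}, so that $\|Df|_{E^s}\|\le\lambda<1$ and the cone field $\{v^s+v^{cu}:\|v^s\|\le\|v^{cu}\|\}$ is forward invariant. A \emph{$cu$-disk} is a $C^1$ embedded closed disk of dimension $\dim E^{cu}$ tangent to this cone field. The image of a $cu$-disk under $f$ is a $cu$-disk.

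On a $cu$-disk $D$ we measure tangent vectors by $|v|=\|v^{cu}\|$. This norm is uniformly equivalent to the ambient one, and $\|v\|\le2|v|$. Lengths, the distance $d_D$, the closed balls $D(z,t)$ and the volume $\Leb_D$ all refer to it. The projection $v\mapsto v^{cu}$ commutes with $Df$. Therefore \emph{the derivative of $f^n$ along any $cu$-disk has exactly the norm and the Jacobian of $Df^n|_{E^{cu}}$}, and likewise for its inverse.

We use the following classical facts \cite{BP,HPS,PS72}; see also \cite{Pes}.
\begin{itemize}
\item[(F1)] The foliation $\cF^s$ is invariant and continuous, with complete $C^1$ leaves.
\item[(F2)] The bundle $E^{cu}$ is H\"older continuous. Hence so is $\log|\det Df^{-1}|_{E^{cu}}|$.
\item[(F3)] Holonomies of $\cF^s$ between $C^1$ transversals are absolutely continuous. For holonomies between $cu$-disks along stable paths of length at most $1$, the Jacobians are uniformly bounded away from $0$ and $\infty$.
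\end{itemize}

Let $d_s$ be the distance along stable leaves. Write $\cF^s(Y)$ for the union of the leaves that meet $Y$, and $\cF^s_r(Y)$ for the set of $x$ with $d_s(x,y)\le r$ for some $y\in Y$. By (F1), $\cF^s_r(Y)$ is compact when $Y$ is compact. Also, $\cF^s(Y)$ is open when $Y$ is a transversal without boundary.

\begin{lemma}\label{l.local}
For every small $r>0$ there are $\delta>0$ and $C_1>1$ with the following property. Let $D$ be a $cu$-disk, let $z\in D$ satisfy $d_D(z,\partial D)\ge3r$, and let $B\subset M$ be an open ball of radius $\delta$ containing $z$. Then:
\begin{itemize}
\item[(a)] $\Leb_D(D(z,2r))\le C_1$;
\item[(b)] there is a continuous map $\pi:B\to D(z,r)$ with $\pi(y)\in\cF^s_r(y)$ for all $y\in B$;
\item[(c)] $\Leb_D\big(D(z,r)\cap\cF^s_r(Y)\big)\ge C_1^{-1}\vol(Y)$ for every compact $Y\subset B$.
\end{itemize}
\end{lemma}

\begin{proof}
Work in exponential coordinates at $z$, with $E^{cu}_z$ horizontal and $E^s_z$ vertical. At scale $r$ the splitting is almost constant, so the projection of $D$ to $E^{cu}_z$ along $E^s_z$ is a local diffeomorphism that almost preserves lengths. Lifting radii, we find in $D$ the graph of a $2$-Lipschitz map over the horizontal ball of radius $5r/2$. This graph contains $D(z,2r)$, which gives (a).

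If $\delta\ll r$, the almost vertical disk $\cF^s_r(y)$, $y\in B$, crosses the graph at a single point $\pi(y)$. This point depends continuously on $y$ and lies at distance $O(\delta)$ from $z$. This gives (b).

By Fubini's theorem, some horizontal slice of $B$ meets $Y$ in a set of measure at least a uniform constant times $\vol(Y)$. On that slice $\pi$ is a stable holonomy. Since $\pi(Y)\subset\cF^s_r(Y)$, item (c) follows from (F3).
\end{proof}

\subsection{Saturated sets}

We call $A\subset M$ \emph{saturated} if both $f(A)=A$ and $\cF^s(A)=A$. Basins are saturated. So are complements, unions, intersections and closures of saturated sets.

For a Borel set $A$, let $U(A)$ be the union of all open sets $V$ with $\vol(V\setminus A)=0$. It is open, and $\vol(U(A)\setminus A)=0$.

\begin{lemma}\label{l.ess}
If $A$ is saturated, then so is $U(A)$.
\end{lemma}

\begin{proof}
Invariance under $f$ is clear. Let $x\in U(A)$ and $y\in\cF^s(x)$, and foliate neighborhoods of $x$ and $y$ smoothly by $cu$-disks. By Fubini's theorem, $A$ has full measure in almost every disk near $x$. Fix such a disk, very close to $x$. Stable holonomy sends all the disks in a small neighborhood of $y$ into it. By (F3), $A$ has full measure in each of them, so $y\in U(A)$.
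\end{proof}

\section{Properties of skeleton}\label{s.skel}

Let $p$ be a hyperbolic periodic point of stable index $i_s$. Its stable manifold is $\cF^s(p)$. Its unstable manifold is transverse to $\cF^s$ near $p$, and hence everywhere by invariance. In this section $\cS=\{p_1,\dots,p_k\}$ is an arbitrary skeleton. By transversality, the saturated sets $\cO_i=\cF^s(W^u(\Orb(p_i)))$ are open.

\begin{lemma}\label{l.min}
An open saturated set that meets $\cF^s(\Orb(p_i))$ contains $\cO_i$. In particular, every non-empty open saturated set contains some $\cO_i$.
\end{lemma}

\begin{proof}
Such a set contains $p_i$, hence a local unstable manifold of $p_i$, hence $W^u(\Orb(p_i))$, hence $\cO_i$. The second claim holds because $\bigcup_i\cF^s(\Orb(p_i))$ is dense.
\end{proof}

\begin{proposition}\label{p.top}
The sets $\cO_i$ are pairwise disjoint. Moreover,
$$
\Cl(\cO_i)=\Cl(\cF^s(\Orb(p_i)))\quad\text{and}\quad\Cl(W^u(\Orb(p_i)))=H(p_i,f).
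$$
\end{proposition}

\begin{proof}
Suppose that two of the sets intersect. By Lemma~\ref{l.min} their intersection contains some $\cO_l$, so $p_l\in\cO_i$ for some $i\neq l$. The open saturated set $M\setminus\Cl(\cF^s(\Orb(p_l)))$ omits $p_l$, so it does not contain $\cO_i$. By Lemma~\ref{l.min} it is disjoint from $\cF^s(\Orb(p_i))$. Then $\cS\setminus\{p_i\}$ is a pre-skeleton, which contradicts minimality.

The dense set $\bigcup_j\cF^s(\Orb(p_j))$ therefore meets $\cO_i$ exactly in $\cF^s(\Orb(p_i))$. This gives the first equality.

If $V$ is an open disk in $W^u(\Orb(p_i))$, then $\cF^s(V)$ is an open subset of $\cO_i$. So it meets $\cF^s(\Orb(p_i))$, and then $V$ does too. Thus transverse homoclinic points are dense in $W^u(\Orb(p_i))$, which gives the second equality.
\end{proof}

\section{Diffeomorphisms with mostly expanding center}\label{s.me}

From now on $f$ has mostly expanding center. The goal of this section is Proposition~\ref{p.key}.

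\subsection{Hyperbolic times}

The first lemma bounds $Df^{-k}|_{E^{cu}}$ by a Birkhoff sum for $f$ itself, so that we never have to pass to an iterate.

\begin{lemma}\label{l.psi}
There are a continuous function $\psi:M\to\mathbb R$ and constants $c>0$, $C_0\ge1$ such that $\int\psi\,d\mu\le-3c$ for all $\mu\in\Gibbs^u(f)$, and
\begin{equation}\label{e.psi}
\|Df^{-k}|_{E^{cu}_x}\|\le C_0\exp\sum_{i=0}^{k-1}\psi(f^{-i}(x))\qquad\text{for all }x\in M,\ k\ge1.
\end{equation}
\end{lemma}

\begin{proof}
The continuous functions $\varphi_n(x)=\log\|Df^{-n}|_{E^{cu}_x}\|$ satisfy $\varphi_{n+m}\le\varphi_n+\varphi_m\circ f^{-n}$. For $\mu\in\Gibbs^u(f)$, the bounded sequence $\varphi_n/n$ converges almost everywhere to minus the smallest exponent along $E^{cu}$. Hence $\int\varphi_n\,d\mu<0$ for some $n$. This condition is open in $\mu$, and by subadditivity it persists when $n$ is replaced by a multiple. By compactness, a single $N$ works for all of $\Gibbs^u(f)$, and $\psi=\varphi_N/N$ has integrals at most $-3c$ for some $c>0$.

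Fix $0\le l<N$, and cut the interval $[0,k)$ at the integers congruent to $l$ modulo $N$. At most two of the pieces have length less than $N$. So, with $C$ independent of $x$, $k$ and $l$,
$$
\varphi_k(x)\le C+\sum_{0\le i<k,\ i\equiv l\ (\mathrm{mod}\ N)}\varphi_N(f^{-i}(x)).
$$
Averaging over $l$ gives \eqref{e.psi}.
\end{proof}

\begin{definition}
Let $H_n$ be the set of points $x$ such that
$$
\sum_{i=0}^{k-1}\psi(f^{n-i}(x))\le-2ck\qquad\text{for all }1\le k\le n.
$$
If $x\in H_n$, we say that $n$ is a \emph{hyperbolic time} of $x$.
\end{definition}

Note that $x\in H_{n+q}$ implies $f^n(x)\in H_q$.

\begin{lemma}\label{l.pliss}
There is $\theta>0$ such that, for every Borel set $K$ of positive volume,
$$
\liminf_{n\to\infty}\frac1n\sum_{j=1}^n\vol(K\cap H_j)\ge\theta\vol(K).
$$
\end{lemma}

\begin{proof}
Put $s_0=0$, $s_j(x)=-\sum_{i=1}^j(\psi(f^i(x))+2c)$ and $L=\sup|\psi|+2c$. Then $x\in H_j$ if and only if $s_j(x)\ge s_i(x)$ for all $i<j$. So $\max_{i\le j}s_i(x)$ increases only at hyperbolic times $j$, and then by at most $L$. Hence $s_n\le L\sum_{j=1}^n1_{H_j}$. Integrating over $K$ gives
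$$
\frac Ln\sum_{j=1}^n\vol(K\cap H_j)\ge\Big(-\int\psi\,dm_{K,n}-2c\Big)\vol(K).
$$
By Proposition~\ref{p.gibbs} and Lemma~\ref{l.psi}, $\limsup_n\int\psi\,dm_{K,n}\le-3c$. Take $\theta=c/L$.
\end{proof}

We now fix $r>0$, small enough for Lemma~\ref{l.local} and such that $|\psi(x)-\psi(y)|\le c$ whenever $d(x,y)\le8C_0r$. This fixes $\delta$ and $C_1$. We also fix a finite cover $\cC$ of $M$ by open balls of radius $\delta$. By \eqref{e.psi}, for $x\in H_n$ and $1\le k\le n$,
\begin{equation}\label{e.near}
\max_{0\le i<k}d(f^{-i}(y),f^{n-i}(x))\le8C_0r\quad\Longrightarrow\quad\|Df^{-k}|_{E^{cu}_y}\|\le C_0e^{-ck}.
\end{equation}

\begin{lemma}\label{l.back}
There is $C_2>1$ with the following property. Let $D$ be a $cu$-disk and let $x\in D\cap H_n$ satisfy $d_D(x,\partial D)>3C_0re^{-cn}$. Write $D_n=f^n(D)$ and $z=f^n(x)$. Then $d_{D_n}(z,\partial D_n)\ge3r$, and for every $y\in D_n(z,2r)$:
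\begin{itemize}
\item[(a)] $d(f^{-k}(y),f^{-k}(z))\le6C_0re^{-ck}$ for $0\le k\le n$;
\item[(b)] the Jacobians of $f^{-n}:D_n\to D$ at $y$ and at $z$ differ by a factor at most $C_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\gamma$ be a path in $D_n$ that starts at $z$ and has length at most $3r$. We claim that $f^{-k}(\gamma)$ has length at most $3C_0re^{-ck}$ for $0\le k\le n$. This is clear for $k=0$. If it holds for all $i<k$, then \eqref{e.near} applies at every point of $\gamma$, and gives the claim for $k$.

Taking $k=n$, we see that $\gamma$ cannot reach $\partial D_n$. The claim also gives (a), because $\|v\|\le2|v|$. By (a) and (F2), the logarithms of the two Jacobians differ by at most the sum of a fixed geometric series. This is (b).
\end{proof}

\subsection{A lower bound for the iterates of volume}

A \emph{box} is a smoothly embedded product of two closed Euclidean balls whose horizontal slices are $cu$-disks. Every point of $M$ lies in the interior of a box. In a box, $\vol$ agrees up to a bounded factor with the integral of the measures $\Leb_D$ over the slices $D$.

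\begin{lemma}\label{l.main}
Let $K$ be a compact subset of the interior of a box. There are $a>0$ and $\varepsilon_n\to0$ such that, for all $n\ge1$, all $B\in\cC$ and all compact $Y\subset B$,
$$
\vol\big(K\cap f^{-n}(\cF^s_r(Y))\big)\ge a\vol(Y)\,\vol\big(K\cap H_n\cap f^{-n}(B)\big)-\varepsilon_n.
$$
\end{lemma}

\begin{proof}
It suffices to treat large $n$, so we may assume that Lemma~\ref{l.back} applies to every point of $K\cap H_n$ in its slice. Let $K_n$ be the closed $6C_0re^{-cn}$-neighborhood of $K$, and write
$$
X=K\cap H_n\cap f^{-n}(B),\qquad Z=K_n\cap f^{-n}(\cF^s_r(Y)).
$$

Fix a slice $D$ and put $D_n=f^n(D)$. Choose a maximal set $\{z_1,\dots,z_l\}\subset f^n(X\cap D)$ whose mutual distances in $D_n$ exceed $2r$. Let $J_i$ be the Jacobian of $f^{-n}:D_n\to D$ at $z_i$. The balls $D_n(z_i,2r)$ cover $f^n(X\cap D)$. So Lemmas~\ref{l.local}(a) and~\ref{l.back}(b) give
$$
\Leb_D(X)\le C_1C_2\sum_iJ_i.
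$$
The balls $D_n(z_i,r)$ are disjoint, their centers lie in $B$, and by Lemma~\ref{l.back}(a) their preimages under $f^n$ lie in $K_n$. So Lemmas~\ref{l.local}(c) and~\ref{l.back}(b) give
$$
\Leb_D(Z)\ge\sum_i\Leb_D\Big(f^{-n}\big(D_n(z_i,r)\cap\cF^s_r(Y)\big)\Big)\ge\frac{\vol(Y)}{C_1C_2}\sum_iJ_i.
$$
Hence $\Leb_D(Z)\ge(C_1C_2)^{-2}\vol(Y)\Leb_D(X)$ on every slice. Integrating over the slices, we get $\vol(Z)\ge a\vol(Y)\vol(X)$, with $a>0$ independent of $n$, $B$ and $Y$. Finally, replacing $K_n$ by $K$ in the definition of $Z$ costs at most $\varepsilon_n=\vol(K_n\setminus K)$. This tends to zero because $K$ is compact.
\end{proof}

\begin{proposition}\label{p.key}
Let $A$ be a saturated Borel set of positive volume. There are a ball $B\in\cC$, a compact set $K\subset A$ of positive volume, and an accumulation point $\mu$ of $(m_{K,n})_{n\ge1}$ such that:
\begin{itemize}
\item[(a)] $\vol(B\setminus A)=0$;
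\item[(b)] $\mu(A)>0$;
\item[(c)] $B\subset\cF^s_r(\supp\mu)$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a compact set $K\subset A$ of positive volume in the interior of a box. By Lemma~\ref{l.pliss}, there are $B\in\cC$ and a sequence $n_l\to\infty$ such that
$$
\frac1{n_l}\sum_{j=1}^{n_l}\vol\big(K\cap H_j\cap f^{-j}(B)\big)\ge\frac{\theta\vol(K)}{2\,\#\cC}.
$$
We may assume that $m_{K,n_l}$ converges to some $\mu$. Average Lemma~\ref{l.main} over the times $1,\dots,n_l$, and put $b=a\theta/(2\,\#\cC)$. For every compact $Y\subset B$ we obtain
\begin{equation}\label{e.key}
\mu(\cF^s_r(Y))\ \ge\ \limsup_{l\to\infty}m_{K,n_l}(\cF^s_r(Y))\ \ge\ b\vol(Y),
\end{equation}
where the first inequality holds because $\cF^s_r(Y)$ is compact.

If $Y\subset B\setminus A$, then $\cF^s_r(Y)$ is disjoint from $A$, whereas $m_{K,n}(A)=1$ for all $n$. So $\vol(Y)=0$ by \eqref{e.key}. This proves (a).

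By (a), there is a compact set $Y\subset B\cap A$ of positive volume. Then $\cF^s_r(Y)\subset A$, and \eqref{e.key} gives (b).

If $Y\subset B\setminus\cF^s_r(\supp\mu)$, then $\cF^s_r(Y)$ is disjoint from $\supp\mu$, so again $\vol(Y)=0$. The set $B\setminus\cF^s_r(\supp\mu)$ is therefore null. Being open, it is empty. This proves (c).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s.proof}

\subsection{Existence of skeleton}

Call a ball $B\in\cC$ \emph{recurrent} if some point belongs to $H_n\cap f^{-n}(B)$ for infinitely many $n$.

\begin{lemma}\label{l.saddle}
Every recurrent ball $B$ meets the stable leaf of a hyperbolic periodic point $p_B$ of stable index $i_s$.
\end{lemma}

\begin{proof}
Replacing the point in the definition by an iterate, we find $x\in B$ that belongs to $H_n\cap f^{-n}(B)$ for infinitely many $n$. Take a $cu$-disk $D\subset B$ with $x$ in its interior. Fix one of these $n$, so large that Lemma~\ref{l.back} applies, $\lambda^n\le1/2$ and $C_0e^{-cn}<1$.

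Put $D_n=f^n(D)$, and let $\pi:B\to D_n(f^n(x),r)$ be given by Lemma~\ref{l.local}(b). The continuous map $f^{-n}\circ\pi$ sends $D$ into itself. By Brouwer's theorem it has a fixed point $w\in D$, so that
$$
f^n(w)=\pi(w)\in\cF^s_r(w)\cap D_n(f^n(x),r).
$$
Thus $f^n$ maps the complete leaf $\cF^s(w)$ to itself, contracting distances by at least one half. It has a fixed point $p$ in this leaf, and $d_s(p,w)\le2r$. By Lemma~\ref{l.back}(a), for $0\le j\le n$,
$$
d(f^j(p),f^j(x))\le d(f^j(p),f^j(w))+d(f^j(w),f^j(x))\le2r+6C_0r\le8C_0r.
$$
Now \eqref{e.near}, with $y=p=f^n(p)$ and $k=n$, gives $\|Df^{-n}|_{E^{cu}_p}\|<1$. So $p$ is hyperbolic of stable index $i_s$, and $w\in B\cap\cF^s(p)$.
\end{proof}

\begin{proposition}\label{p.exist}
The finite set $\{p_B:B\in\cC\text{ recurrent}\}$ is a pre-skeleton. Hence it contains a skeleton.
\end{proposition}

\begin{proof}
Let $V$ be a non-empty open set. By Lemma~\ref{l.pliss}, $\vol(V\cap H_n)$ does not tend to zero, so some $x\in V$ has infinitely many hyperbolic times. At infinitely many of them, $f^n(x)$ lies in the same ball $B\in\cC$, which is therefore recurrent.

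Take a $cu$-disk $D\subset V$ with $x$ in its interior, and let $n$ be a large one of these times. By Lemmas~\ref{l.back} and~\ref{l.local}(b), $f^n(D)$ meets every stable leaf that meets $B$. In particular it meets $\cF^s(p_B)$. Hence $V$ meets $\cF^s(\Orb(p_B))$.
\end{proof}

\subsection{Skeleton and measures}

Now let $\cS=\{p_1,\dots,p_k\}$ be any skeleton.

\begin{lemma}\label{l.basin}
The set $\bigcup_i\cO_i$ has full volume. For each $i$ there is an invariant probability $\mu_i$ whose basin contains almost every point of $\cO_i$.
\end{lemma}

\begin{proof}
Let $A$ be a saturated Borel set of positive volume. By Proposition~\ref{p.key}(a), $U(A)$ is non-empty. By Lemmas~\ref{l.ess} and~\ref{l.min}, it contains some $\cO_j$, so $\vol(\cO_j\setminus A)=0$. It follows that $M\setminus\bigcup_i\cO_i$ is null. Since the $\cO_i$ are disjoint, it also follows that every saturated Borel subset of $\cO_i$ has zero or full volume in $\cO_i$.

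Let $I$ be the set of points $x$ for which $\frac1n\sum_{j=0}^{n-1}\delta_{f^j(x)}$ does not converge. This is a saturated Borel set, and by Birkhoff's theorem it is null for every invariant probability. The measure $\mu$ in Proposition~\ref{p.key} is invariant, so item (b) there forces $\vol(I)=0$.

Given a continuous function $\phi$, let $\tilde\phi$ be its forward time average on $M\setminus I$. The sets $\{x\in\cO_i\setminus I:\tilde\phi(x)\le t\}$ are saturated, so $\tilde\phi$ is constant almost everywhere on $\cO_i$. Letting $\phi$ run over a countable dense set of functions, we see that the empirical measures of almost all points of $\cO_i$ have the same limit $\mu_i$.
\end{proof}

\begin{lemma}\label{l.supp}
The measure $\mu_i$ is ergodic, $\cB(\mu_i)\subset\cO_i$, and $\supp\mu_i=\Cl(W^u(\Orb(p_i)))$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{p.key} to $A=\cO_i\cap\cB(\mu_i)$. Since $K\subset\cB(\mu_i)$, dominated convergence gives $m_{K,n}\to\mu_i$. So $\mu=\mu_i$, and $\mu_i(A)>0$.

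Almost every point, for any invariant probability, lies in the basin of an ergodic measure. As $\mu_i(\cB(\mu_i))>0$, the measure $\mu_i$ is ergodic. As $\cO_i$ is open and $\mu_i(\cO_i)>0$, every orbit in $\cB(\mu_i)$ visits the invariant set $\cO_i$. Thus $\cB(\mu_i)\subset\cO_i$.

The stable leaf of a point of $A$ meets $W^u(\Orb(p_i))$. So this invariant manifold contains a point of $\cB(\mu_i)$, and its closure contains $\supp\mu_i$.

Conversely, let $y\in W^u(\Orb(p_i))$. The ball $B$ meets $\cO_i$ by Proposition~\ref{p.key}(a), so it meets $\cF^s(\Orb(p_i))$ by Proposition~\ref{p.top}. The inclination lemma \cite{KH} says that the forward iterates of a disk transverse to $W^s(\Orb(p_i))$ accumulate on all of $W^u(\Orb(p_i))$. Hence there are $x_l\in B$ and $n_l\to\infty$ with $f^{n_l}(x_l)\to y$. By Proposition~\ref{p.key}(c) and the invariance of the support,
$$
d(f^{n_l}(x_l),\supp\mu_i)\le\lambda^{n_l}r\to0.
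$$
So $y\in\supp\mu_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A skeleton exists by Proposition~\ref{p.exist}. For any skeleton, item (4) follows from Proposition~\ref{p.top} and Lemmas~\ref{l.basin} and~\ref{l.supp}. In particular the basins of the ergodic measures $\mu_1,\dots,\mu_k$ are disjoint, have positive volume, and cover almost all of $M$. So these measures are distinct, and they are precisely the physical measures of $f$.

Item (1) follows from Lemma~\ref{l.supp} and Proposition~\ref{p.top}. By (4) we have $\Cl(\cB(\mu_i))=\Cl(\cO_i)$, so Proposition~\ref{p.top} gives (2). Finally, the closures of disjoint open sets have disjoint interiors, which gives (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} J.~F. Alves, \emph{SRB measures for non-hyperbolic systems with multidimensional expansion}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000), 1--32.

\bibitem{ABV} J.~F. Alves, C. Bonatti and M. Viana, \emph{SRB measures for partially hyperbolic systems whose central direction is mostly expanding}, Invent. Math. 140 (2000), 351--398.

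\bibitem{ADLP} J.~F. Alves, C.~L. Dias, S. Luzzatto and V. Pinheiro, \emph{SRB measures for partially hyperbolic systems whose central direction is weakly expanding}, J. Eur. Math. Soc. 19 (2017), 2911--2946.

\bibitem{AV} M. Andersson and C.~H. V\'asquez, \emph{On mostly expanding diffeomorphisms}, Ergodic Theory Dynam. Systems 38 (2018), 2838--2859.

\bibitem{BDV} C. Bonatti, L.~J. D\'iaz and M. Viana, \emph{Dynamics beyond uniform hyperbolicity}, Encyclopaedia Math. Sci. 102, Springer, 2005.

\bibitem{BP} M. Brin and Ya. Pesin, \emph{Partially hyperbolic dynamical systems}, Izv. Akad. Nauk SSSR Ser. Mat. 38 (1974), 170--212.

\bibitem{BY} D. Burguet and D. Yang, \emph{SRB measures for mostly expanding partially hyperbolic diffeomorphisms via the variational approach}, arXiv:2311.14433.

\bibitem{CM} Y. Cao and Z. Mi, \emph{Physical measures for partially hyperbolic systems with $u$-definite subbundles}, arXiv:2610.24743.

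\bibitem{DVY} D. Dolgopyat, M. Viana and J. Yang, \emph{Geometric and measure-theoretical structures of maps with mostly contracting center}, Comm. Math. Phys. 341 (2016), 991--1014.

\bibitem{Gou} N. Gourmelon, \emph{Adapted metrics for dominated splittings}, Ergodic Theory Dynam. Systems 27 (2007), 1839--1849.

\bibitem{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem{MC} Z. Mi and Y. Cao, \emph{Statistical stability for diffeomorphisms with mostly expanding and mostly contracting centers}, arXiv:2003.04512.

\bibitem{Pes} Ya. Pesin, \emph{Lectures on partial hyperbolicity and stable ergodicity}, European Mathematical Society, 2004.

\bibitem{PS82} Ya. Pesin and Ya. Sinai, \emph{Gibbs measures for partially hyperbolic attractors}, Ergodic Theory Dynam. Systems 2 (1982), 417--438.

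\bibitem{PS72} C. Pugh and M. Shub, \emph{Ergodicity of Anosov actions}, Invent. Math. 15 (1972), 1--23.

\bibitem{HHTU} F. Rodriguez Hertz, M.~A. Rodriguez Hertz, A. Tahzibi and R. Ures, \emph{Uniqueness of SRB measures for transitive diffeomorphisms on surfaces}, Comm. Math. Phys. 306 (2011), 35--49.

\bibitem{Y19} J. Yang, \emph{Geometrical and measure-theoretic structures of maps with mostly expanding center}, arXiv:1904.10880.

\end{thebibliography}

\end{document}
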